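\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\us}{u_{\star}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Weighted least gradient problems via a gradient estimate]{Continuous minimizers of weighted least gradient problems via a gradient estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zuniga's theorem that the weighted least gradient problem with continuous Dirichlet data has a continuous minimizer in every dimension $n\geq 2$, on a Lipschitz domain whose boundary is connected and satisfies the barrier condition. The proof uses neither Simon's strict maximum principle nor the regularity theory of area-minimizing hypersurfaces. We replace the boundary condition by a penalty outside the domain, and show by a gradient estimate for smooth graphs that the penalized problems have Lipschitz solutions. These converge uniformly to a minimizer.
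\end{abstract}

\maketitle

\section{Introduction}

This article concerns the existence of continuous solutions to the weighted least gradient problem
\begin{equation}\label{aLGP}\tag{$a$\,LGP}
\inf\left\{\int_{\Omega}a(x)|Du|:\ u\in BV(\Omega),\ u|_{\partial\Omega}=g\right\},
\end{equation}
for continuous data $g$ and a positive weight $a$. Sternberg, Williams and Ziemer~\cite{SWZ} constructed such solutions for $a\equiv1$. Jerrard, Moradifam and Nachman~\cite{JMN} proved existence and uniqueness for a large class of integrands, and continuity for~\eqref{aLGP} when $n\leq 7$. Mercier~\cite{Mercier} obtained continuity in all dimensions for integrands independent of $x$, by exploiting translation invariance. The weighted case in all dimensions is due to Zuniga~\cite{Zuniga}. Our purpose is to give a simpler proof of his theorem.

The setting is as follows. Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain, and assume
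\begin{equation}\label{ND}
a\in W^{2,\infty}(\Omega),\qquad \inf_\Omega a>0.
\end{equation}
This includes the positive weights $a\in C^2(\bar\Omega)$ of~\cite{Zuniga}. Boundary values of $BV$ functions are traces, and $P_a(E,B):=\int_Ba|D\chi_E|$ is the $a$-perimeter of $E$ in $B$. The geometric hypothesis is that of~\cite{JMN,Zuniga}.

\begin{cond}[Barrier condition]\label{cond:barrier}
For each $x_0\in\partial\Omega$ and all sufficiently small $\sigma>0$, every minimizer $V$ of
\begin{equation}\label{eqn:barrier}
\inf\{P_a(F,\R^n):\ F\subset\Omega,\ \Omega\setminus F\subset B_\sigma(x_0)\}
\end{equation}
satisfies $\partial V\cap\partial\Omega\cap B_\sigma(x_0)=\emptyset$.
\end{cond}

As in \cite[\S5]{Zuniga}, the boundary $\partial\Omega$ is taken to be connected. The statement of \cite[Thm.~1.1]{Zuniga} does not list this hypothesis, because it is regarded there as a consequence of Condition~\ref{cond:barrier}. For general weights it is not a consequence, and the theorem is false without it (Remark~\ref{rem:annulus}), so we state it explicitly.

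The proof in~\cite{Zuniga} builds the minimizer from its level sets, and its main task is to show that two of them cannot touch, even at a singular point. It uses the partial regularity theory of minimizing currents~\cite{SSA}, Simon's strict maximum principle~\cite{Simon}, and a lemma of~\cite{JMN} on the components of the regular set. We need none of these results. We instead solve, on a torus containing $\Omega$, the equation
\[
\dv\frac{a\nabla u}{\sqrt{\e^2+|\nabla u|^2}}=\lambda\,a\,\dist(\cdot,\Omega)\,(u-G),
\]
where $G$ is smooth and close to $g$ on $\partial\Omega$, and we bound $|\nabla u|$ independently of $\e$. Letting $\e\to0$ gives Lipschitz functions of least weighted gradient in $\Omega$. For large $\lambda$ the barrier condition forces their boundary values to be uniformly close to $g$, and the weak comparison principle carries the convergence into $\Omega$. The outside tools are standard linear elliptic estimates, Bogovski\u{\i}'s solution of $\dv Y=h$, and the basic properties of $BV$ functions.

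Several of the ideas are classical. Viewing the regularized equation through the graph of $u/\e$ is a device of Evans and Spruck~\cite{ES}. Bounding a gradient by the mean value inequality on the graph is the approach of Trudinger~\cite{Trudinger} and Michael and Simon~\cite{MS} to the estimate of Bombieri, De Giorgi and Miranda~\cite{BDM}. Our use of the barrier condition follows \cite[\S3]{JMN} and \cite[Lem.~5.1]{Zuniga}. The closest precedent we know for the uniform estimate is Porretta's Lipschitz bound for total variation denoising~\cite{Porretta}, which requires a strictly positive zero-order coefficient. Here that coefficient vanishes on all of $\Omega$, and the classical estimate for graphs is exponential in $1/\e$. What makes our bound uniform is a Poincar\'e-type inequality along level sets, Lemma~\ref{lem:poincare}. It is the only place where connectedness is used.

The result is the following.

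\begin{thm}\label{thm:main}
Let $n\geq2$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain with connected boundary, and assume~\eqref{ND} and Condition~\ref{cond:barrier}. For every $g\in C(\partial\Omega)$, problem~\eqref{aLGP} has a minimizer $\us\in C(\bar\Omega)$, with $\us=g$ on $\partial\Omega$. Moreover, for every $t\in\R$,
\[
P_a(\{\us\geq t\},\Omega)\leq P_a(F,\Omega)
\]
for each set $F\subset\Omega$ of finite perimeter whose trace on $\partial\Omega$ is either $\chi_{\{g\geq t\}}$ or the trace of $\{\us\geq t\}$. These two traces coincide for all but countably many $t$.
\end{thm}

Since $\us$ is continuous up to the boundary, it is also a minimizer in the smaller class $BV_g(\Omega)$ of~\cite{JMN,Zuniga}, whose members attain $g$ at every boundary point.

In \S2 we fix notation and state the standard facts we use. The gradient estimate is proved in \S3, and the penalized equation is solved in \S4. In \S5 we construct $\us$ as a uniform limit, and in \S6 we verify its minimality.

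\section{Notation and preliminaries}

Fix an open cube $K\supset\bar\Omega$ of side greater than $2$, and let $\T$ be the flat torus obtained by identifying its opposite faces. By Stein's extension theorem \cite[Ch.~VI]{Stein} and a cutoff, we extend $a$ to a positive function in $W^{2,\infty}(\T)=C^{1,1}(\T)$. We write
\[
\rho(x):=\dist(x,\Omega)\quad(x\in\T),\qquad P_a(E):=P_a(E,\T).
\]
Integrals with no indicated domain are over $\T$, and integrals over hypersurfaces are with respect to area. For $p,q\in\R^n$ we have $|p\wedge q|^2=|p|^2|q|^2-(p\cdot q)^2$.

From the theory of $BV$ functions (see \cite[Ch.~1--2]{Giusti} and \cite[\S2]{JMN}) we use compactness in $L^1$, lower semicontinuity of $\int a|Dw|$ on open sets, the isoperimetric inequality, and the following two facts. First, $P_a(E\cap F)+P_a(E\cup F)\leq P_a(E)+P_a(F)$. With $F=\T\setminus A$ this reads
\begin{equation}\label{eqn:submod}
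P_a(E\setminus A)+P_a(A\setminus E)\leq P_a(E)+P_a(A).
\end{equation}
Second, let $O\subset\subset K$ be a Lipschitz domain. If $w$ equals $w_1\in BV(O)$ in $O$ and $w_2\in BV(\T\setminus\bar O)$ outside, then $w\in BV(\T)$ and
\begin{equation}\label{eqn:glue}
\int a|Dw|=\int_Oa|Dw_1|+\int_{\partial O}a|w_1-w_2|+\int_{\T\setminus\bar O}a|Dw_2|.
\end{equation}
Every $\psi\in L^1(\partial\Omega)$ is the trace of a function in $BV(\T\setminus\bar\Omega)$. Hence~\eqref{eqn:glue} shows that
\[
J(w;\psi):=\int_\Omega a|Dw|+\int_{\partial\Omega}a|w-\psi|
\]
is lower semicontinuous in $w$ under $L^1(\Omega)$ convergence.

We also need Bogovski\u{\i}'s theorem.

\begin{prop}[{\cite[Thm.~III.3.1]{Galdi}}]\label{prop:bog}
Let $D\subset\R^n$ be a bounded connected open set with Lipschitz boundary, and let $1<q<\infty$. For each $h\in L^q(D)$ with $\int_Dh=0$ there is $Y\in W^{1,q}_0(D;\R^n)$ with $\dv Y=h$ and $\|Y\|_{W^{1,q}}\leq C(D,q)\|h\|_{L^q}$.
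\end{prop}

\section{A uniform gradient estimate}

Given $\lambda>0$, $G\in C^\infty(\T)$ and $0<\e\leq1$, consider the equation
\begin{equation}\label{eqn:pen}
\dv z=\lambda a\rho\,(u-G)\quad\text{on }\T,\qquad\text{where } z:=\frac{a\nabla u}{\sqrt{\e^2+|\nabla u|^2}}.
\end{equation}
This section proves the following estimate.

\begin{thm}\label{thm:grad}
Every solution $u\in C^2(\T)$ of~\eqref{eqn:pen} satisfies $|u|+|\nabla u|\leq C$, where $C$ depends only on $\Omega$, $K$, $a$, $\lambda$ and an upper bound for $\|G\|_{C^1}$. In particular, $C$ is independent of $\e$.
\end{thm}

\subsection{A mean value inequality for hypersurfaces}

The first tool is classical (cf.~\cite{MS} and \cite[\S16.1]{GT}). We include its short proof.

\begin{lem}\label{lem:mv}
Let $M\subset\T\times\R$ be the graph of a $C^2$ function on $\T$, with mean curvature (the sum of the principal curvatures) at most $\Lambda$ in absolute value. If $0\leq f\in C^1(M)\cap W^{2,2}(M)$ and $\Delta_Mf\geq-\Lambda f$, then
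\[
f(p)\leq C(n,\Lambda)\int_{M\cap B_1(p)}f\qquad\text{for all }p\in M.
\]
\end{lem}

\begin{proof}
Let $X$ be Euclidean coordinates centered at $p$. For $0<r\leq1$ put $\varphi:=(1-|X|^2/r^2)_+$ and $I(r):=\int_Mf\varphi$. Since $\Delta_M|X|^2\geq2n-2\Lambda|X|$ and $|\nabla_M\varphi|\leq 2|X|/r^2$, the $C^{1,1}$ function $\varphi^2$ satisfies
\[
\Delta_M\varphi^2\leq4r^{-2}\big(r\partial_r\varphi-(n-\Lambda r)\varphi\big)\quad\text{a.e.}
\]
Therefore, for a.e.\ $r$,
\[
-\Lambda I\leq\int_M\varphi^2\Delta_Mf=\int_Mf\Delta_M\varphi^2\leq4r^{-2}\big(rI'-(n-\Lambda r)I\big).
\]
Thus $rI'\geq(n-2\Lambda r)I$. As $I$ is locally Lipschitz, $e^{2\Lambda r}r^{-n}I(r)$ is nondecreasing on $(0,1]$. Its limit at $0$ is $c_nf(p)$ with $c_n>0$.
\end{proof}

\subsection{A Poincar\'e-type inequality along level sets}

The second tool is a version of the familiar argument that a calibration with a bounded primitive gives a linear isoperimetric inequality (compare~\cite{Gromov}). Its point is that $f$ is differentiated only along the level sets of $w$.

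\begin{lem}\label{lem:poincare}
Let $z\in C^1(\T;\R^n)$ satisfy $|z|+|\dv z|\leq L$ on $\T$ and $\dv z=0$ in $\Omega$. Then for all $f\in C^1(\T)$ and $w\in C^2(\T)$,
\[
\int f\,z\cdot\nabla w\leq C(\Omega,K)\,L\int\Big(|\nabla f\wedge\nabla w|+\sqrt\rho\,|f|\,|\nabla w|\Big).
\]
\end{lem}

\begin{proof}
The Lipschitz open set $D:=K\setminus\bar\Omega$ is connected. Indeed, each point of $\partial\Omega$ has a neighborhood meeting $D$ in a connected set. As $\partial\Omega$ is connected, only one component of $D$ is adjacent to $\partial\Omega$. As $K$ is connected, every component is.

Fix $\zeta\in C_c^\infty(K)$ equal to $1$ near $\bar\Omega$. The function $\dv(\zeta z)$ vanishes on $\bar\Omega$, so it has integral zero over $D$. Proposition~\ref{prop:bog} gives $Y\in W_0^{1,2n}(D;\R^n)$ with $\dv Y=\dv(\zeta z)$. Extend $Y$ by zero. By Morrey's embedding $W^{1,2n}\subset C^{0,1/2}$ we have $|Y|\leq CL\sqrt\rho$. Hence $Z:=\zeta z-Y\in W^{1,2n}_0(K;\R^n)$ satisfies
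\[
\dv Z=0,\qquad |z-Z|\leq CL\sqrt\rho,\qquad \int_KZ_i=-\int_Kx_i\dv Z=0.
\]
We may therefore solve $\Delta\Psi=Z$ on $\T$, with $\Psi\in C^2(\T;\R^n)$ and $|\nabla\Psi|\leq CL$. The function $\dv\Psi$ is harmonic, hence constant. So the antisymmetric matrix $\omega_{ij}:=\partial_j\Psi_i-\partial_i\Psi_j$ satisfies $\sum_j\partial_j\omega_{ij}=Z_i$. When we integrate by parts, the second derivatives of $w$ cancel by antisymmetry:
\[
\int f\,Z\cdot\nabla w=-\sum_{i,j}\int\omega_{ij}\,\partial_jf\,\partial_iw\leq CL\int|\nabla f\wedge\nabla w|.
\]
Adding the contribution of $z-Z$ proves the lemma.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:grad}}

Throughout, $C$ denotes constants with the dependence stated in the theorem. Testing~\eqref{eqn:pen} with $(u-\max G)_+$ shows that this function is constant and vanishes where $\rho>0$. Thus $u\leq\max G$, and likewise $u\geq\min G$. In particular $|z|+|\dv z|\leq C$.

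Let $M\subset\T\times\R$ be the graph of $U:=u/\e$, and put
\[
W:=\sqrt{1+|\nabla U|^2},\qquad \xi:=\frac{\nabla U}{W},\qquad Q:=\mathrm{Id}-\xi\otimes\xi,\qquad v:=\log W,
\]
so that $z=a\xi$ and $0<Q\leq\mathrm{Id}$. Identifying functions on $\T$ with functions on $M$, we have
\[
\int_Mf=\int fW,\qquad|\nabla_Mf|^2=Q\nabla f\cdot\nabla f,\qquad\Delta_Mf=W^{-1}\dv(WQ\nabla f).
\]
By~\eqref{eqn:pen}, the mean curvature of $M$ is
\begin{equation}\label{eqn:H}
H:=\dv\xi=\lambda\rho\,(\e U-G)-\xi\cdot\nabla\log a,\qquad\text{so }|H|\leq C.
\end{equation}
Since $\partial_i\xi=W^{-1}Q\nabla\partial_iU$, differentiating~\eqref{eqn:pen} gives, in the weak sense,
\begin{equation}\label{eqn:diff}
\dv\big(aW^{-1}Q\nabla\partial_iU\big)=\partial_i\big(\lambda a\rho\,(u-G)\big)-\dv(\xi\,\partial_ia).
\end{equation}
The coefficients are $C^1$ and the right side is in $L^\infty$, so $U\in W^{3,2}(\T)$ by \cite[Thm.~8.8]{GT}. This justifies the computations below almost everywhere.

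\smallskip
\noindent\emph{Step 1: a differential inequality.}
The formula for $\partial_i\xi$ gives $(\xi\cdot\nabla)\xi=Q\nabla v$ and
$\tr\big((D\xi)^2\big)=W^{-2}|Q^{1/2}D^2U\,Q^{1/2}|^2\geq0$. Hence
\[
\Delta_Mv-|\nabla_Mv|^2=\dv(Q\nabla v)=\tr\big((D\xi)^2\big)+\xi\cdot\nabla H\geq\xi\cdot\nabla H.
\]
Now differentiate~\eqref{eqn:H}. Using $\xi\cdot\nabla U\geq W-1$ and $|Q\nabla v|\leq|\nabla_Mv|$, we find
$\xi\cdot\nabla H\geq\lambda\e\rho W-C|\nabla_Mv|-C$. Consequently
\begin{equation}\label{eqn:jacobi}
\Delta_Mv\geq\tfrac12|\nabla_Mv|^2+\lambda\e\rho W-C.
\end{equation}

\noindent\emph{Step 2: bounds in a horizontal slab.}
Fix $y\in\T$ and let $S:=\{|U-U(y)|<2\}$. Testing~\eqref{eqn:pen} with the truncation of $U-U(y)$ at the levels $\pm2$ gives
$\int_Sa|\nabla U|^2/W\leq2\int|\dv z|\leq C$. Since $W=|\nabla U|^2/W+1/W$, it follows that
\begin{equation}\label{eqn:area}
\int_SW\leq C.
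\end{equation}
Fix $\theta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let $\eta:=\theta(U-U(y))$. Then $|\eta|+|\nabla_M\eta|\leq C\chi_S$, because $|\nabla_MU|\leq1$. Multiply~\eqref{eqn:jacobi} by $\eta^2$, integrate over $M$, and use
\[
\int_M\eta^2\Delta_Mv=-2\int_M\eta\,\nabla_M\eta\cdot\nabla_Mv\leq\frac14\int_M\eta^2|\nabla_Mv|^2+4\int_M|\nabla_M\eta|^2.
\]
Together with~\eqref{eqn:area}, this yields
\begin{equation}\label{eqn:energy}
\int_M\eta^2\big(1+|\nabla_Mv|^2+\e\rho W\big)\leq C.
\end{equation}

\noindent\emph{Step 3: conclusion.}
Let $f:=\log(e+\e W)\geq1$. This is a convex function of $v$ with derivative between $0$ and $1$, so
\[
|\nabla_Mf|\leq|\nabla_Mv|,\qquad\Delta_Mf\geq-C\geq-Cf.
\]
Also $f\leq2W$ and $f^2\leq C(1+\e W)$, while
\[
|\nabla f\wedge\nabla U|^2\leq W^2|\nabla f|^2-(\nabla f\cdot\nabla U)^2=W^2|\nabla_Mf|^2.
\]
Apply Lemma~\ref{lem:poincare} with $w:=\int_0^{U-U(y)}\theta(s)^2\,ds$, for which $\nabla w=\eta^2\nabla U$. By~\eqref{eqn:energy},
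\[
\int\eta^2f\,a\frac{|\nabla U|^2}{W}\leq C\int_M\eta^2\big(|\nabla_Mf|+\sqrt\rho\,f\big)
\leq C\int_M\eta^2\big(1+|\nabla_Mv|^2+\e\rho W\big)\leq C.
\]
Since $f/W\leq2$, we obtain $\int_M\eta^2f\leq C$. Finally, $\eta=1$ on $M\cap B_1(p)$ for $p=(y,U(y))$, so Lemma~\ref{lem:mv} gives $f(y)\leq C$. Hence $|\nabla u(y)|\leq\e W(y)\leq C$.\qed

\section{A penalized problem}

The a priori estimate makes the penalized equation solvable by the usual method of continuity.

\begin{prop}\label{prop:exist}
For all $\lambda>0$, $G\in C^\infty(\T)$ and $0<\e\leq1$, equation~\eqref{eqn:pen} has a solution $u\in C^{2,1/2}(\T)$.
\end{prop}

\begin{proof}
Consider the set of $\tau\in[0,1]$ for which~\eqref{eqn:pen}, with $\tau G$ in place of $G$, has a solution in $C^{2,1/2}(\T)$. It contains $0$, with $u=0$. In terms of $U=u/\e$, the linearization at a solution is
\[
\varphi\mapsto\dv(aW^{-1}Q\nabla\varphi)-\lambda\e a\rho\,\varphi,\qquad C^{2,1/2}(\T)\to C^{0,1/2}(\T).
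\]
Testing with $\varphi$ shows that it is injective, so it is invertible by the Fredholm alternative. The set is thus open, by the implicit function theorem.

By Theorem~\ref{thm:grad} the solutions are bounded in $C^1$, uniformly in $\tau$. As $\e$ is fixed, \eqref{eqn:diff} is then uniformly elliptic, and its right side is the divergence of a uniformly bounded field. The De Giorgi--Nash estimate \cite[Thm.~8.24]{GT} bounds $U$ in $C^{1,\beta}$ for some $\beta>0$. Two applications of the Schauder estimate \cite[Thm.~6.2]{GT} to~\eqref{eqn:H} bound it in $C^{2,1/2}$. So the set is also closed, and it contains $1$.
\end{proof}

\section{Construction of the solution}

Extend $g$ continuously to $\T$, choose $G_k\in C^\infty(\T)$ converging uniformly to $g$, and put $\lambda_k:=k\,(1+\int a|\nabla G_k|)$. Let $u_{k,\e}$ solve~\eqref{eqn:pen} with $\lambda=\lambda_k$ and $G=G_k$. By Theorem~\ref{thm:grad}, the Arzel\`a--Ascoli theorem and a diagonal argument, there is a single sequence $\e_j\to0$ such that, for every $k$,
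\[
u_{k,\e_j}\to u_k\quad\text{uniformly on }\T,\qquad\text{with $u_k$ Lipschitz.}
\]
We shall show that $(u_k)$ converges uniformly on $\bar\Omega$.

\begin{lem}\label{lem:basic}
The functions $u_k$ have the following properties.
\begin{enumerate}
\item[(i)] $\max_{\bar\Omega}|u_k-u_l|=\max_{\partial\Omega}|u_k-u_l|$.
\item[(ii)] If $\gamma\in C^1(\R)$ is nondecreasing, or $\gamma=\chi_{[t,\infty)}$, then for all $w\in BV(\T)$,
\[
\int a|D\gamma(u_k)|\leq\int a|Dw|+\lambda_k\int a\rho\,(u_k-G_k)\big(w-\gamma(u_k)\big).
\]
\item[(iii)] $\int a\rho\,(u_k-G_k)^2\leq1/k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both $u_{k,\e}$ and $u_{l,\e}$ solve $\dv z=0$ in $\Omega$. Test the difference of the two equations with $(u_{k,\e}-u_{l,\e}-m)_+$, where $m:=\max_{\partial\Omega}|u_{k,\e}-u_{l,\e}|$. Since $p\mapsto p/\sqrt{\e^2+|p|^2}$ is strictly monotone, this function vanishes in $\Omega$. Exchange $k$ and $l$, and let $\e=\e_j\to0$.

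(ii) For $u=u_{k,\e}$ we have $|z|\leq a$ and $z\cdot\nabla u\geq a(|\nabla u|-\e)$. For nondecreasing $\gamma\in C^1$ it follows that
\[
\int\big(w-\gamma(u)\big)\dv z=\int\gamma'(u)\,z\cdot\nabla u-\int z\cdot Dw
\geq\int a|\nabla\gamma(u)|-\e\int a\gamma'(u)-\int a|Dw|.
\]
Insert~\eqref{eqn:pen}, let $\e=\e_j\to0$, and use lower semicontinuity. The function $\chi_{[t,\infty)}$ is a pointwise limit of nondecreasing $C^1$ functions with values in $[0,1]$, so the remaining case follows by dominated convergence and lower semicontinuity.

(iii) Take $\gamma(s)=s$ and $w=G_k$ in (ii).
\end{proof}

The barrier condition enters only in the next lemma.

\begin{lem}[Boundary values]\label{lem:boundary}
$u_k\to g$ uniformly on $\partial\Omega$.
\end{lem}

\begin{proof}
Suppose not. The construction is symmetric under a change of sign of $g$, $G_k$ and $u_{k,\e}$. Passing to a subsequence, we may therefore assume that there are points $x_k\to x_0$ in $\partial\Omega$ and numbers $s,t$ with
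\[
g(x_0)<s<t<u_k(x_k).
\]
Choose $B=B_{2R}(x_0)\subset\subset K$ such that $G_k\leq s$ on $B$ and $x_k\in B_R(x_0)$ for all large $k$. We consider only such $k$. The set $E_k:=\{u_k\geq t\}$ has finite perimeter, by Lemma~\ref{lem:basic}(ii) with $w=0$.

Let $A\subset B$ have finite perimeter. Since $u_k>G_k$ on $E_k\cap B$, Lemma~\ref{lem:basic}(ii) with $w=\chi_{E_k\setminus A}$ gives $P_a(E_k)\leq P_a(E_k\setminus A)$. By~\eqref{eqn:submod},
\begin{equation}\label{eqn:inward}
P_a(A\setminus E_k)\leq P_a(A).
\end{equation}
This implies the usual density bound, as follows. For $0<r<R$ let $B_r:=B_r(x_k)$ and $m(r):=|E_k\cap B_r|$, which is positive because $u_k$ is continuous and $u_k(x_k)>t$. For a.e.\ $r$, \eqref{eqn:glue} and~\eqref{eqn:inward} with $A=B_r$ give $P_a(E_k,B_r)\leq\int_{E_k\cap\partial B_r}a$. By the isoperimetric inequality,
\[
m(r)^{1-1/n}\leq CP_a(E_k\cap B_r)\leq2C\int_{E_k\cap\partial B_r}a\leq C'm'(r).
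\]
Hence $m(r)\geq cr^n$, with $c>0$ depending only on $n$ and $a$.

Taking $A=B$ in~\eqref{eqn:inward} bounds the perimeter of $B\setminus E_k$. So along a subsequence $E_k\cap B$ converges in $L^1$ to a set $E\subset B$. By Lemma~\ref{lem:basic}(iii), $(t-s)^2\int_{E_k\cap B}a\rho\leq1/k$, and thus $E\subset\Omega$ after removing a null set. In the limit, for all $A\subset B$ of finite perimeter and $0<r<R$,
\begin{equation}\label{eqn:limit}
P_a(A\setminus E)\leq P_a(A),\qquad|E\cap B_r(x_0)|\geq cr^n.
\end{equation}

Now take $\sigma<R$ as small as Condition~\ref{cond:barrier} requires. Problem~\eqref{eqn:barrier} has a minimizer $V$, by compactness and lower semicontinuity. The set $V':=V\cup E$ is admissible in~\eqref{eqn:barrier}, and it agrees with $V$ outside $B_\sigma(x_0)\subset\subset B$. By~\eqref{eqn:limit} with $A=B\setminus V$,
\[
P_a(V')-P_a(V)=P_a(B\setminus V')-P_a(B\setminus V)\leq0.
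\]
So $V'$ is also a minimizer. Every ball centered at $x_0$ meets both $E\subset V'$ and $\R^n\setminus\Omega\subset\R^n\setminus V'$ in positive measure. Thus $x_0\in\partial V'$, whichever representative of $V'$ is chosen. This contradicts Condition~\ref{cond:barrier}.
\end{proof}

\section{Proof of the main Theorem~\ref{thm:main}}

By Lemma~\ref{lem:boundary} and Lemma~\ref{lem:basic}(i), $(u_k)$ is a Cauchy sequence in $C(\bar\Omega)$. Its limit $\us$ is continuous on $\bar\Omega$ and equals $g$ on $\partial\Omega$.

Let $w\in BV(\Omega)$, and let $\gamma\in C^1(\R)$ be nondecreasing. Extend $w$ by $\gamma(u_k)$ outside $\Omega$ and apply Lemma~\ref{lem:basic}(ii). The last integral there vanishes, since $\rho=0$ in $\Omega$. By~\eqref{eqn:glue} we get $\int_\Omega a|D\gamma(u_k)|\leq J(w;\gamma(u_k))$, and letting $k\to\infty$,
\begin{equation}\label{eqn:final}
\int_\Omega a|D\gamma(\us)|\leq J(w;\gamma(g))\qquad\text{for all }w\in BV(\Omega).
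\end{equation}
Take $\gamma(s)=s$. The choice $w=0$ shows that $\us\in BV(\Omega)$. For $w$ with trace $g$, \eqref{eqn:final} says that $\us$ minimizes~\eqref{aLGP}.

Next fix $t\in\R$ and put $\psi:=\chi_{\{g\geq t\}}$. Let $\gamma_j:\R\to[0,1]$ be nondecreasing $C^1$ functions converging pointwise to $\chi_{[t,\infty)}$. By~\eqref{eqn:final}, for every $F\subset\Omega$ of finite perimeter,
\[
J(\gamma_j(\us);\psi)\leq J(\chi_F;\psi)+2\int_{\partial\Omega}a|\gamma_j(g)-\psi|.
\]
The last term tends to zero, so lower semicontinuity gives $J(\chi_{\{\us\geq t\}};\psi)\leq J(\chi_F;\psi)$. If the trace of $\chi_F$ is $\psi$, or is the trace of $\chi_{\{\us\geq t\}}$, this yields $P_a(\{\us\geq t\},\Omega)\leq P_a(F,\Omega)$. By the continuity of $\us$, these two traces agree outside $\{g=t\}\cap\partial\Omega$, which is $\Hh^{n-1}$-null for all but countably many $t$.\qed

\begin{rem}\label{rem:annulus}
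The connectedness of $\partial\Omega$ cannot be dropped. Modifying an example in \cite[\S1]{JMN}, let
\[
\Omega=\{1<|x|<3\},\qquad a(x)=|x|^{1-n}\big(1+(|x|-2)^2\big),
\]
with $g=0$ on the inner sphere and $g=1$ on the outer one. By \cite[\S3]{JMN}, a $C^2$ domain satisfies Condition~\ref{cond:barrier} if $-\dv(a\nabla\delta)>0$ on $\partial\Omega$, where $\delta$ is the signed distance to $\partial\Omega$, positive inside. Here this quantity equals $2|x|^{1-n}$ on both spheres. For any $w\in BV(\Omega)$ with trace $g$, the divergence theorem gives $\int_\Omega|x|^{-n}x\cdot Dw=\Hh^{n-1}(S^{n-1})$. Therefore
\[
\int_\Omega a|Dw|\geq\Hh^{n-1}(S^{n-1})+\int_\Omega|x|^{1-n}(|x|-2)^2|Dw|.
\]
The function $\chi_{\{|x|>2\}}$ has energy $\Hh^{n-1}(S^{n-1})$. So every minimizer has its derivative concentrated on $\{|x|=2\}$, and hence equals this discontinuous function.
\end{rem}

\end{document}
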